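\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ipc}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A two-sided landscape law for Jacobi operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

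\begin{abstract}
We prove that the eigenvalue counting function of a Jacobi operator on a graph is bounded above and below by rescalings of the landscape counting function, for every nonnegative potential, all bond strengths in $[0,1]$, and every finite domain. Earlier deterministic lower bounds either contained a subtracted term or required regularity of the landscape. The result holds on Ahlfors regular graphs with a Gaussian or sub-Gaussian heat kernel upper bound, including the Sierpinski gasket graph. For the form of the law that counts vertices instead of balls, we determine exactly the graphs of bounded degree on which it holds. We also obtain Lifshitz tails without a Poincar\'e inequality or harmonic weights, and the landscape Weyl law on $\R^d$ for all nonnegative potentials, with the asymptotically optimal constant $d/8$ in the lower bound.
\end{abstract}

\maketitle
\tableofcontents

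\section{Introduction}

The integrated density of states of a Hamiltonian $H=-\Delta+V$ records how many of its energy levels lie below a given threshold. For rough or disordered potentials, the classical phase space count based on $V$ can be far from the truth. The localization landscape of Filoche and Mayboroda \cite{FM}, the solution of $Hu=1$, supplies a substitute $1/u$ for $V$. The \emph{Landscape Law} compares the eigenvalue count with the number of boxes on which $1/u$ drops below the energy. It was proved on $\R^d$ by David, Filoche and Mayboroda \cite{DFM}, on $\Z^d$ in \cite{AFMWZ}, and for Jacobi operators on graphs with Gaussian heat kernel bounds by Shou, Wang and Zhang \cite{SWZ}.

In each of these works the general lower bound is a difference of two terms and may be negative. The subtracted term has been removed when $u^2$ is a doubling weight \cite{DFM}, under Kato-type or Harnack hypotheses \cite{BFS1,BFS2}, and in expectation for some random models \cite{DFM,AFMWZ,SWZ}. The constants then depend on the potential or on its distribution. In this paper we remove the term for all operators, with constants depending only on the graph. We then ask how much geometry the law really needs, and answer this completely for its volume form.

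Let $\Gamma=(\V,\mathcal E)$ be an infinite connected graph with all degrees at most $M<\infty$. Write $d(x,y)$ for the graph distance, $B(x,r)$ for closed balls, and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Let $p_t(x,y)$ be the kernel of $e^{t\Delta}$. Given a finite nonempty $A\subset\V$, a potential $V_x\ge0$, and bond strengths $\mu_{xy}=\mu_{yx}\in[0,1]$, the associated \emph{Jacobi operator} on $\ell^2(A)$ is
\begin{equation}\label{eqn:H}
Hf(x)=H^Af(x)=(\deg(x)+V_x)f(x)-\sum_{y\in A:\,y\sim x}\mu_{xy}f(y).
\end{equation}
Its \emph{landscape function} is $u=H^{-1}\one>0$, and $N(E)$ denotes the number of its eigenvalues in $(0,E]$. Unlike \cite{SWZ}, we do not divide counting functions by $|A|$. Functions on $A$ are extended by zero, and sets such as $\{1/u\le E\}$ are subsets of $A$. When $V\equiv0$ and $\mu\equiv1$, the operator is the Dirichlet Laplacian $-\Delta^A$. We write $\lambda_1(A)$ for its lowest eigenvalue and $w_A$ for its landscape function, which is the mean exit time from $A$.

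Our first theorem uses the following two assumptions.

\begin{assumption}\label{ass:vol}
There are $\alpha\ge1$ and $c_1,c_2>0$ such that $c_1r^\alpha\le|B(x,r)|\le c_2r^\alpha$ for all $x\in\V$ and $r\ge1$.
\end{assumption}

\begin{assumption}\label{ass:FK}
There are $\beta\ge2$ and $c_3,c_4>0$ such that
\begin{align}
\lambda_1(D)&\ge c_3|D|^{-\beta/\alpha}&&\text{for all finite nonempty }D\subset\V,\label{eqn:FK}\\
w_{B(x,r)}(x)&\ge c_4r^\beta&&\text{for all }x\in\V,\ r\ge1.\label{eqn:exit}
\end{align}
\end{assumption}

The Faber--Krahn inequality \eqref{eqn:FK} and the exit time bound \eqref{eqn:exit} both follow from a heat kernel upper bound. They hold with $\beta=2$ under the hypotheses of \cite[Theorem 1.1]{SWZ}; see Section~\ref{subsec:hk}.

\begin{definition}
Fix $b\ge1$. For each $r\ge1$ let $\mathcal P(r)$ be a cover of $\V$ by balls of radius $r$ in which no vertex lies in more than $b$ balls. For $r<1$ let $\mathcal P(r)$ consist of the singletons. The \emph{landscape counting function} is
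\[
N_u(E)=\#\Big\{B\in\mathcal P(E^{-1/\beta}):\ B\cap A\ne\varnothing,\ \min_{B\cap A}\frac1u\le E\Big\}.
\]
\end{definition}

Under Assumption~\ref{ass:vol}, maximal $r$-separated sets provide such covers, with $b$ depending only on $\Gamma$.

\subsection{Main results}

For $\beta=2$, and assuming a weak Poincar\'e inequality, \cite[Theorem 1.1]{SWZ} gives $N(E)\le N_u(CE)$ and, for $0<\kappa<1/4$ and $E\le c\kappa^{-4}$,
\begin{equation}\label{eqn:old}
N(E)\ge a_1\kappa^\alpha N_u(a_3\kappa^{\alpha+2}E)-a_2N_u(a_4\kappa^{\alpha+4}E),
\end{equation}
with constants $a_i$ depending on $\Gamma$. If $N_u(E)$ behaves like a multiple of $E^{\alpha/2}$, the two terms in \eqref{eqn:old} have the same order in $\kappa$. We prove the following.

\begin{theorem}[Landscape Law]\label{thm:ball}
Suppose $\Gamma$ satisfies Assumptions~\ref{ass:vol} and~\ref{ass:FK}. There are $c,C>0$, depending only on $\Gamma$ and $b$, such that for every Jacobi operator \eqref{eqn:H},
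\begin{align}
N_u(cE)\le N(E)&\le N_u(CE)\qquad\text{for }0<E\le1,\label{eqn:ball-low}\\
c\,N_u(cE)\le N(E)&\le N_u(CE)\qquad\text{for all }E>0.\label{eqn:ball-all}
\end{align}
\end{theorem}

\begin{remark}
The prefactor in \eqref{eqn:ball-all} cannot be taken to be $1$. On $\Z$ take $A=\{0,\dots,L\}$, $\mu\equiv1$ and $V=\Lambda\one_{\{0\}}$, with $L\ge2\Lambda+4$. Then $u\ge L/2$ on $\{1,\dots,L\}$ and $u(0)=(1+u(1))/(\Lambda+2)\ge1$. Hence $N_u(c\Lambda)=|A|$ once $c\Lambda>1$. On the other hand $\|H\|\ge\Lambda+2$, so $N(\Lambda)<|A|$.
\end{remark}

One can also count the vertices of a sublevel set of $1/u$, with a weight depending on the energy. This form of the law does not refer to a metric. Call $\omega:(0,\infty)\to(0,1]$ a \emph{density} if it is nondecreasing, equals $1$ on $[1,\infty)$, and satisfies $\omega(2E)\le C_\omega\,\omega(E)$ for some constant $C_\omega$. The main example is $\omega(E)=\min(E,1)^{\nu}$ with $\nu>0$. The next theorem does not use Assumption~\ref{ass:vol} or~\ref{ass:FK}.

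\begin{theorem}[Characterization of the volume form]\label{thm:vol}
Let $\Gamma$ be an infinite connected graph of bounded degree and let $\omega$ be a density. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $C_0\ge1$ such that for every Jacobi operator \eqref{eqn:H} and every $E>0$,
\begin{equation}\label{eqn:vol}
C_0^{-1}\omega(E)\,\big|\{1/u\le E/C_0\}\big|\le N(E)\le C_0\,\omega(E)\,\big|\{1/u\le C_0E\}\big|.
\end{equation}
\item There is $C_1\ge1$ such that for all $x\in\V$ and $t>0$,
\begin{align}
p_t(x,x)&\le C_1\,\omega(1/t),\label{eqn:U}\\
\sum_{y}p_t(x,y)\,p_t(y,y)&\ge C_1^{-1}\omega(1/t).\label{eqn:L}
\end{align}
\end{enumerate}
Moreover, the upper bound in (i) alone is equivalent to \eqref{eqn:U}.
\end{theorem}

In particular, \eqref{eqn:vol} holds whenever $p_t(x,x)\approx\omega(1/t)$ uniformly in $x$. The characterization concerns \eqref{eqn:vol}; we do not claim that Assumption~\ref{ass:FK} is necessary for \eqref{eqn:ball-all}.

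Both lower bounds rest on one inequality, Lemma~\ref{lem:survival}. It says that a walk killed according to $H$, started from a uniformly chosen point of $\{u\ge T\}$, is killed by time $t$ with probability at most $t/T$. The same inequality controls random models. Let $\{V_x\}$ and $\{\mu_{xy}\}$ be independent families of i.i.d.\ random variables, and put
\[
F(E)=\P(V_x\le E)\,\P(1-\mu_{xy}\le E).
\]

\begin{theorem}[Lifshitz tails]\label{thm:lif}\leavevmode
\begin{enumerate}[(i)]
\item Lower bound: Under Assumptions~\ref{ass:vol} and~\ref{ass:FK} there are $c,C>0$, depending only on $\Gamma$, such that for every finite $A$ and $0<E\le1$,
\[
\E N(E)\ge c\,\big|\{x:B(x,CE^{-1/\beta})\subset A\}\big|\;E^{\alpha/\beta}F(cE)^{CE^{-\alpha/\beta}}.
\]
\item Upper bound: Suppose only that \eqref{eqn:U} holds for a density $\omega$, and that $F(E_*)<1$ for some $E_*>0$. There are $c,C>0$, depending only on $C_1$, $C_\omega$ and $F(E_*)$, such that for every finite $A$ and $0<E\le cE_*$,
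\[
\E N(E)\le C\,|A|\,\omega(E)\,F(CE)^{c/\omega(E)}.
\]
\end{enumerate}
\end{theorem}

Under Assumptions~\ref{ass:vol} and~\ref{ass:FK}, part (ii) applies with $\omega(E)=\min(E,1)^{\alpha/\beta}$. By \eqref{eqn:ball-low}, both bounds then hold for $\E N_u(E)$ at small energies as well, with different constants.

\begin{remark}
If $A$ is a ball of radius at least $2CE^{-1/\beta}$, the cardinality in (i) is comparable to $|A|$. Some condition on the interior of $A$ is needed. If $A$ consists of the even sites of a cube in $\Z^d$, then $H\ge2d$, although $A$ satisfies the overlap condition of \cite[Theorem 1.2]{SWZ}.
\end{remark}

\subsection{Graphs with Gaussian or sub-Gaussian heat kernel bounds}\label{subsec:hk}

Suppose $\Gamma$ satisfies Assumption~\ref{ass:vol}, and that the simple random walk $Y$, or its lazy version, satisfies
\begin{equation}\label{eqn:UE}
\P_x(Y_k=y)\le Ck^{-\alpha/\beta}\exp\Big(-c\big(d(x,y)^\beta/k\big)^{1/(\beta-1)}\Big),\qquad k\ge1.
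\end{equation}
Then Assumption~\ref{ass:FK} holds (Proposition~\ref{prop:UE}), so all three theorems apply.

With $\beta=2$, \eqref{eqn:UE} follows from Assumption~\ref{ass:vol} and the weak Poincar\'e inequality \cite{Delmotte}, \cite[Theorem 6.19]{Barlow}. This covers all graphs in \cite[Theorem 1.1]{SWZ}. The Lifshitz upper bound in \cite{SWZ} needed an additional assumption on harmonic weights, which was not verified for the Penrose tiling. Theorem~\ref{thm:lif} dispenses with it.

The Poincar\'e inequality is not needed either. For $\beta=2$, the bound \eqref{eqn:UE} already follows from Assumption~\ref{ass:vol} and \eqref{eqn:FK}, by \cite[Theorem 1.1]{CG}. Thus Theorem~\ref{thm:ball} applies, for example, to two copies of $\Z^3$ joined by one edge.

The Sierpinski gasket graph satisfies \eqref{eqn:UE} with $\alpha=\log3/\log2$ and $\beta=\log5/\log2$ \cite{Jones}, \cite[Corollary 6.11]{Barlow}. Here Theorem~\ref{thm:ball} proves the lower bound that was predicted and tested numerically in \cite[Sections 5.3 and 6.2]{SWZ}.

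Lifshitz tails for the Anderson model were proved on the gasket in \cite{SWZ2}, and in \cite{SWZ3} on Ahlfors regular graphs under assumptions on the Neumann and Dirichlet eigenvalues of balls. Both papers ask whether sub-Gaussian heat kernel bounds suffice. Theorem~\ref{thm:lif} shows that the upper bound \eqref{eqn:UE} does. Since $\P(\inf\sigma(H)\le E)\le\E N(E)$, it also verifies the initial scale hypothesis of the localization result \cite[Theorem 1.1]{SWZ3} on these graphs.

\subsection{Products and Cayley graphs}

The heat kernel of a Cartesian product is the product of the heat kernels. Hence Theorem~\ref{thm:vol} applies to the product of $\Z$ and the gasket, with $\nu=\frac12+\log3/\log5$, although the walk spreads at different rates in the two factors.

On a Cayley graph $p_t(x,x)$ is independent of $x$, so condition (ii) reads $p_t(x,x)\approx\omega(1/t)$. The return probability is comparable to a power of $t$ for groups of polynomial growth, and decays faster than every power otherwise \cite[Chapter VI]{VSC}. Therefore \eqref{eqn:vol} holds for some density if and only if the group has polynomial growth.

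\subsection{Schr\"odinger operators on $\R^d$}

Let $\Omega\subset\R^d$ be open, let $0\le V\in L^1_{\rm loc}(\Omega)$, and let $H=-\Delta+V$ be defined by closing its quadratic form on $C_c^\infty(\Omega)$. Put $u=\int_0^\infty e^{-tH}\one\,dt\in[0,\infty]$ and $N(E)=\operatorname{rank}\one_{[0,E]}(H)$. The Weyl count for the effective potential is
\[
N_W(E)=(2\pi)^{-d}\,\big|\{(x,\xi)\in\Omega\times\R^d:\ |\xi|^2+1/u(x)\le E\}\big|.
\]
It was proposed as an approximation of $N(E)$ on numerical grounds; see \cite{ADJMF,DFM}. Bachmann, Froese and Schraven proved two-sided estimates of this type for potentials satisfying Kato-type and doubling conditions \cite{BFS1}, and under a Harnack inequality for $u$ \cite{BFS2}. The latter paper also allows potentials of variable sign, which we do not treat. For $V\ge0$ no hypothesis is needed.

\begin{theorem}[Landscape Weyl law]\label{thm:Rd}
There are constants $\Lambda_d=d/8+O\big(\sqrt{d\log(2d)}\big)$ such that for all $\Omega$, $V$ as above and all $E>0$,
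\[
N_W(E/\Lambda_d)\le N(E)\le N_W(21E).
\]
The first inequality fails for the unit ball with $V=0$ if $\Lambda_d$ is replaced by any number smaller than $d/8$.
\end{theorem}

The constant $d/8$ comes from Vogt's estimates \cite{Vogt}, which concern the lowest eigenvalue. We have not tried to optimize the absolute constant $21$.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:pre} collects facts about semigroups and the consequences of Assumptions~\ref{ass:vol} and~\ref{ass:FK}.
\item Section~\ref{sec:vol} proves Theorem~\ref{thm:vol}.
\item Section~\ref{sec:ball} compares the ball count with the volume count and proves Theorem~\ref{thm:ball}.
\item Section~\ref{sec:lif} proves Theorem~\ref{thm:lif}.
\item Section~\ref{sec:app} supplies the details for Section~\ref{subsec:hk} and proves Theorem~\ref{thm:Rd}.
\end{itemize}
Unnumbered constants $c,C$ are positive, vary between occurrences, and never depend on the operator or the energy. We write $X\approx Y$ when $cY\le X\le CY$.

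\section{Preliminaries}\label{sec:pre}

\subsection{Semigroups and the landscape function}

Since $\Delta$ is bounded on $\ell^\infty(\V)$, we have $\sum_yp_t(x,y)=1$. Also $e^{-Mt}\le p_t(x,x)\le1$. By the spectral theorem, $p_t(x,x)$ is nonincreasing and log-convex in $t$, and $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$. We put
\[
\bar p(t)=\sup_xp_t(x,x)=\sup_{x,y}p_t(x,y).
\]

Let $H$ be a Jacobi operator. It is positive definite, because $\ipc f{Hf}\ge\ipc{|f|}{-\Delta|f|}>0$ for $f\neq0$. Let $k_t(x,y)$ be the kernel of $e^{-tH}$, extended by zero. For large $K$, the entries of $K-H$ lie between $0$ and those of $K+\Delta$. Expanding the exponentials gives
\begin{equation}\label{eqn:dom}
0\le k_t(x,y)\le p_t(x,y).
\end{equation}
The \emph{survival probability} $v_t=e^{-tH}\one$ takes values in $[0,1]$ and is nonincreasing in $t$, because $H\one\ge0$. We have
\begin{equation}\label{eqn:u-int}
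u=\int_0^\infty v_s\,ds,\qquad u-e^{-tH}u=\int_0^tv_s\,ds\le t.
\end{equation}

The next inequality is well known \cite{ADFJM,SWZ}. We include a proof that also works in the continuum.

\begin{lemma}[Landscape uncertainty principle]\label{lem:ucp}
For every $f$, $\sum_{A}f^2/u\le\ipc f{Hf}$.
\end{lemma}

\begin{proof}
The kernel of $H^{-1}$ is symmetric and nonnegative with row sums $u$, so $\ipc g{H^{-1}g}\le\sum ug^2$. For $g=f/(u+\eps)$ with $\eps>0$ this gives $\ipc g{H^{-1}g}\le\ipc fg$. Hence $\ipc fg^2\le\ipc f{Hf}\ipc g{H^{-1}g}\le\ipc f{Hf}\ipc fg$. Let $\eps\to0$.
\end{proof}

Fix an orthonormal eigenbasis $(\phi_j)$ of $H$ with eigenvalues $(E_j)$. Put $n(y,E)=\sum_{E_j\le E}\phi_j(y)^2$, so that $N(E)=\sum_yn(y,E)$.

\begin{lemma}\label{lem:count}
Let $S\subset A$ satisfy $\sum_S\phi_j^2\ge\frac12$ whenever $E_j\le E$. Then for every $t>0$,
\[
N(E)\le2e^{tE}\sum_{y\in S}p_t(y,y).
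\]
\end{lemma}

\begin{proof}
We have $N(E)\le2\sum_{y\in S}n(y,E)$ and $n(y,E)\le e^{tE}k_t(y,y)$. Apply \eqref{eqn:dom}.
\end{proof}

\subsection{Consequences of the graph assumptions}

The results of this subsection are standard. The first is Nash's argument \cite{Nash}, in the Faber--Krahn form due to Grigor'yan \cite{Grigoryan}.

\begin{lemma}\label{lem:nash}
Let $\omega$ be a density. If $|D|\,\omega(\lambda_1(D))\ge a>0$ for all finite nonempty $D\subset\V$, then \eqref{eqn:U} holds.
\end{lemma}

\begin{proof}
Fix $x$. Let $f=p_t(x,\cdot)$ and $J=J(t)=\|f\|_2^2=p_{2t}(x,x)$. The function $g=(f-J/4)_+$ is supported on a set $D$ with $|D|\le4/J$. From $f^2\le g^2+Jf/2$ we get $\|g\|_2^2\ge J/2$. Also $\ipc g{-\Delta g}\le\ipc f{-\Delta f}=-J'/2$. Together with log-convexity this gives
\[
\lambda_1(D)\le-\frac{J'(t)}{J(t)}\le\frac2t\log\frac{J(t/2)}{J(t)},\qquad\text{so}\qquad J(t)\le\frac4a\,\omega\Big(\frac2t\log\frac{J(t/2)}{J(t)}\Big).
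\]
Fix $t_0>0$ and let $Q=\sup_{0<t\le t_0}J(t)/\omega(1/t)$, which is finite. Choose $t\le t_0$ with $J(t)\ge\frac12Q\,\omega(1/t)$. Then $J(t/2)\le Q\,\omega(2/t)\le2C_\omega J(t)$, and therefore
\[
\tfrac12Q\,\omega(1/t)\le4a^{-1}\omega\big(2\log(2C_\omega)/t\big)\le C\omega(1/t).
\]
Thus $Q\le2C$, independently of $x$ and $t_0$. Finally $p_t(x,x)=J(t/2)\le2C\omega(2/t)\le2CC_\omega\,\omega(1/t)$.
\end{proof}

\begin{proposition}\label{prop:conseq}
Under Assumptions~\ref{ass:vol} and~\ref{ass:FK}, the bounds \eqref{eqn:U} and \eqref{eqn:L} hold with $\omega(E)=\min(E,1)^{\alpha/\beta}$. Moreover, for all finite $D$ and all $r\ge1$,
\begin{equation}\label{eqn:w-upper}
\max w_D\le C|D|^{\beta/\alpha},\qquad\max w_{B(x,r)}\le c_5r^\beta.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:nash} and \eqref{eqn:FK} give \eqref{eqn:U}. For $t=(2C_1|D|)^{\beta/\alpha}$, the survival probability of $-\Delta^D$ satisfies $v_t\le|D|\,\bar p(t)\le\frac12$. Hence $v_{kt}\le2^{-k}$ and $w_D\le2t$, which proves \eqref{eqn:w-upper}.

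Now consider $-\Delta^B$ with $B=B(x,r)$ and $r\ge1$, and let $t=c_4r^\beta/2$. By \eqref{eqn:exit} and \eqref{eqn:u-int},
\[
c_4r^\beta\le w_B(x)\le t+v_t(x)\,c_5r^\beta,
\]
so $v_t(x)\ge c_4/(2c_5)$. By Cauchy--Schwarz, $p_{2t}(x,x)\ge v_t(x)^2/|B|\ge ct^{-\alpha/\beta}$. Smaller times are covered by $p_t(x,x)\ge e^{-Mt}$. Thus $p_t(x,x)\ge c\,\omega(1/t)$ for all $x$ and $t$, which implies \eqref{eqn:L}.
\end{proof}

\section{Proof of the volume form of the Landscape Law}\label{sec:vol}

\subsection{The upper bound in Theorem~\ref{thm:vol}}

By Lemma~\ref{lem:ucp}, a normalized eigenfunction with eigenvalue at most $E$ has squared norm at most $\frac12$ on $\{1/u>2E\}$. Lemma~\ref{lem:count} therefore gives
\begin{equation}\label{eqn:upper-gen}
N(E)\le2e^{tE}\,\bar p(t)\,\big|\{1/u\le2E\}\big|\qquad(t>0).
\end{equation}
Under \eqref{eqn:U}, the choice $t=1/E$ yields
\begin{equation}\label{eqn:upper}
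N(E)\le2eC_1\,\omega(E)\,\big|\{1/u\le2E\}\big|.
\end{equation}
Conversely, the upper bound in \eqref{eqn:vol} for $H=-\Delta^D$ and $E=\lambda_1(D)$ gives $1\le C_0\,\omega(\lambda_1(D))\,|D|$. Then \eqref{eqn:U} follows from Lemma~\ref{lem:nash}.

\subsection{The lower bound in Theorem~\ref{thm:vol}}

A large mean lifetime $u(x)$ need not make the survival probability at $x$ large, since the walk may only rarely reach a place where it lives very long. On average over a superlevel set of $u$, however, this cannot happen. The summation in the following proof is borrowed from Garsia's proof of Hopf's maximal ergodic lemma \cite{Garsia}.

\begin{lemma}[Survival on superlevel sets]\label{lem:survival}
Let $t,T>0$ and $D=\{u\ge T\}$. Then
\[
\sum_{x\in D}\big(1-v_t(x)\big)\le\frac tT\,|D|.
\]
\end{lemma}

\begin{proof}
Let $P=e^{-tH}$ and $f=(u-T)_+$. Then $u\le T+f$ on $A$, with equality on $D$. Since $P$ preserves positivity, \eqref{eqn:u-int} gives, for $x\in D$,
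\[
t\ge u(x)-Pu(x)\ge T\big(1-v_t(x)\big)+f(x)-Pf(x).
\]
Sum over $x\in D$. As $P$ is symmetric and $f$ vanishes off $D$, we have $\sum_DPf\le\sum_Afv_t\le\sum_Df$, and the claim follows.
\end{proof}

Next we convert survival into local spectral weight.

\begin{lemma}\label{lem:local}
For all $y\in\V$ and $t,E>0$,
\[
n(y,E)\ge p_t(y,y)-\bar p(t/2)\Big(2\big(1-v_{t/2}(y)\big)+e^{-tE/2}\Big).
\]
\end{lemma}

\begin{proof}
By the semigroup property and \eqref{eqn:dom},
\[
p_t(y,y)-k_t(y,y)=\sum_z\big(p_{t/2}(y,z)^2-k_{t/2}(y,z)^2\big)\le2\bar p(t/2)\big(1-v_{t/2}(y)\big).
\]
Splitting the eigenfunction expansion at $E$ gives $k_t(y,y)\le n(y,E)+e^{-tE/2}k_{t/2}(y,y)$. Add these inequalities and use $k_{t/2}(y,y)\le\bar p(t/2)$.
\end{proof}

Now assume \eqref{eqn:U} and \eqref{eqn:L}. Let $D=\{u\ge T\}$ and $\theta(y)=\sum_{x\in D}p_t(x,y)$. Then $0\le\theta\le1$ and $\sum_y\theta(y)=|D|$. By \eqref{eqn:dom} and Lemma~\ref{lem:survival},
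\[
\sum_y\theta(y)v_{t/2}(y)\ge\sum_{x\in D}v_{3t/2}(x)\ge\Big(1-\frac{3t}{2T}\Big)|D|.
\]
Multiplying the inequality of Lemma~\ref{lem:local} by $\theta(y)$ and summing, we obtain
\begin{align*}
N(E)&\ge\sum_{x\in D}\sum_yp_t(x,y)p_t(y,y)-|D|\,\bar p(t/2)\Big(\frac{3t}T+e^{-tE/2}\Big)\\
&\ge|D|\,\omega(1/t)\Big[\frac1{C_1}-C_1C_\omega\Big(\frac{3t}T+e^{-tE/2}\Big)\Big].
\end{align*}
Take $K=8C_1^2C_\omega$, $t=K/E$ and $T=Kt$. Since $e^{-K/2}\le1/K$, the bracket is at least $1/(2C_1)$. Hence
\[
N(E)\ge\frac{\omega(E/K)}{2C_1}\,\big|\{1/u\le E/K^2\}\big|.
\]
As $\omega(E/K)\ge c\,\omega(E)$, this and \eqref{eqn:upper} prove that (ii) implies (i).

\subsection{Necessity of the heat kernel conditions}

Assume (i). We have already derived \eqref{eqn:U}, and it remains to prove \eqref{eqn:L}. Fix $t>0$ and put
\[
K=3072\,C_0^2,\qquad\eta=\frac{e^{-K}}{2000\,C_0},\qquad G=\{y\in\V:\ p_{2t}(y,y)\ge\eta\,\omega(1/t)\}.
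\]
We test the law on the operators with $\mu\equiv1$ and $V=(K/t)\one_G$.

\medskip\noindent\textbf{Step 1: for these operators, $u<t/2$ on every finite $A$.}
Suppose not. By the lower bound in \eqref{eqn:vol}, the lowest eigenvalue of $H^A$ is at most $\lambda:=2C_0/t$. Let $\phi\ge0$ be a corresponding eigenfunction. Choose $a>0$ maximizing $a^3|\{\phi\ge a\}|$, and put $m=|\{\phi\ge a\}|$ and $A'=\{\phi>a/2\}$. Then $|\{\phi\ge s\}|\le(a/s)^3m$ for all $s>0$, so
\[
|A'|\le8m,\qquad\sum_{A'}\phi^2=\frac{a^2}4|A'|+\int_{a/2}^\infty2s\,|\{\phi>s\}|\,ds\le6a^2m.
\]
Let $f=(\phi-a/2)_+$. The off-diagonal entries of $H^A$ are nonpositive and $H^A\one\ge0$. Hence on $A'$ we have $H^Af\le H^A(\phi-a/2)\le\lambda\phi$.

Consider the Jacobi operator $H'=H^{A'}+\lambda$, with landscape function $u'$ and counting function $N'$. Then $\ipc f{H'f}\le12\lambda a^2m$ and $\sum f\ge am/2$. By Cauchy--Schwarz, $(\sum f)^2=\ipc f{H'u'}^2\le\ipc f{H'f}\sum u'$, so
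\[
\sum_{A'}u'\ge\frac m{48\lambda}\ge\frac{|A'|}{384\lambda}.
\]
Also $u'\le1/\lambda$, because $H'\one\ge\lambda$. It follows that $u'\ge1/(768\lambda)$ on at least $|A'|/768$ vertices. Apply the lower bound in \eqref{eqn:vol} at $E'=768\,C_0\lambda=K/(2t)$:
\[
N'(E')\ge\frac{\omega(1/t)\,|A'|}{768\,C_0}.
\]
On the other hand $H'\ge2E'\one_G$, so Lemma~\ref{lem:count} applies with $S=A'\setminus G$. Using it at time $2t$ gives
\[
N'(E')\le2e^K\eta\,\omega(1/t)\,|A'|=\frac{\omega(1/t)\,|A'|}{1000\,C_0},
\]
a contradiction.

\medskip\noindent\textbf{Step 2: from every vertex the walk reaches $G$.}
Fix $x$ and let $\rho=\max_{0\le r\le t}\sum_{y\in G}p_r(x,y)$. Duhamel's formula and \eqref{eqn:dom} give
\[
v_s(x)\ge e^{s\Delta^A}\one(x)-K\rho s/t\qquad(0\le s\le t).
\]
As $A\uparrow\V$, the first term on the right increases to $1$. Integrating over $[0,t]$ and using Step~1, we get $t/2\ge t-K\rho t/2$. Thus there is $r\in[0,t]$ with $\sum_{y\in G}p_r(x,y)\ge1/K$.

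\medskip\noindent\textbf{Step 3: conclusion.}
Let $y\in G$ and $s=t-r$. Using $p_t(z,z)\ge p_t(y,z)^2/p_t(y,y)$, Jensen's inequality, and \eqref{eqn:U},
\[
\sum_zp_s(y,z)p_t(z,z)\ge\frac{p_{s+t}(y,y)^2}{p_t(y,y)}\ge\frac{p_{2t}(y,y)^2}{p_t(y,y)}\ge\frac{\eta^2}{C_1}\,\omega(1/t).
\]
Multiply by $p_r(x,y)$ and sum over $y\in G$. This yields $\sum_zp_t(x,z)p_t(z,z)\ge\eta^2(KC_1)^{-1}\omega(1/t)$, which is \eqref{eqn:L} after enlarging $C_1$. The proof of Theorem~\ref{thm:vol} is complete.\qed

\section{Proof of the Landscape Law for the ball count}\label{sec:ball}

In this section Assumptions~\ref{ass:vol} and~\ref{ass:FK} hold and $\omega(E)=\min(E,1)^{\alpha/\beta}$. By Proposition~\ref{prop:conseq} and Theorem~\ref{thm:vol}, the volume form \eqref{eqn:vol} is available.

\subsection{Comparison of the two counting functions}

A ball may contribute to $N_u$ although $u$ is large on only a tiny part of it. We show that $u$ is then large on a fixed proportion of some nearby ball of at least the same radius. The argument is a growth lemma in the style of Landis \cite{Landis}. Growth of the landscape along expanding balls was also used, for Lifshitz tails, in \cite{DFM,SWZ}.

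\begin{lemma}[Landscape growth]\label{lem:growth}
There is $\delta>0$, depending only on $\Gamma$, with the following property. Let $r\ge1$ and $S=\{u>r^\beta/2\}$. If $u(x)\ge r^\beta$, then $|S\cap B(x,R)|>\delta R^\alpha$ for some $R\ge r$.
\end{lemma}

\begin{proof}
Suppose that $|S\cap B(x,R)|\le\delta R^\alpha$ for all $R\ge r$. Let $f=(u-r^\beta/2)_+$ and $m(R)=\max_{B(x,R)}f$. Since $u\ge0$, $\mu\le1$ and $V\ge0$, on $S$ we have $-\Delta f\le-\Delta u\le Hu=1$.

Put $\gamma=c_4/(2c_5)\in(0,\frac12]$, and fix $\eta\in(0,\frac12]$ so small that $q:=(1-\gamma)(1+2\eta)^\beta<1$. Let $R\ge r/\eta$ and $y\in S\cap B(x,R)$. Set $B=B(y,\eta R)$ and $D=S\cap B$. Then $|D|\le\delta(2R)^\alpha$, so \eqref{eqn:w-upper} gives $w_D\le\eps R^\beta$ with $\eps=C\delta^{\beta/\alpha}$. Choose $\delta$ so small that
\[
\eps\le\tfrac12c_4\eta^\beta\qquad\text{and}\qquad\eps<\tfrac12(1-q)\eta^\beta.
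\]
The function
\[
h=\frac{w_B-w_D}{c_5(\eta R)^\beta}
\]
takes values in $[0,1]$, is harmonic in $D$, and vanishes outside $B$. By \eqref{eqn:exit}, $h(y)\ge\gamma$.

Let $m^*=m((1+2\eta)R)$ and $g=w_D+m^*(1-h)$. In $D$ we have $-\Delta g=1\ge-\Delta f$. Consider a vertex $z\notin D$ adjacent to $D$. If $z\in B$, then $z\notin S$ and $f(z)=0\le g(z)$. If $z\notin B$, then $d(x,z)\le R+\eta R+1\le(1+2\eta)R$ and $f(z)\le m^*=g(z)$. By the maximum principle, $f(y)\le g(y)$. Since $f=0$ off $S$, we have shown that
\[
m(R)\le\eps R^\beta+(1-\gamma)\,m\big((1+2\eta)R\big)\qquad\text{for all }R\ge r/\eta.
\]
Iterating from $R=r/\eta$ and using that $f$ is bounded, we get
\[
f(x)\le\frac{\eps\,(r/\eta)^\beta}{1-q}<\frac{r^\beta}2.
\]
This contradicts $u(x)\ge r^\beta$.
\end{proof}

\begin{proposition}\label{prop:compare}
For all $E>0$,
\[
c\,\omega(E)\,\big|\{1/u\le E\}\big|\le N_u(E)\le C\,\omega(E)\,\big|\{1/u\le2E\}\big|.
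\]
\end{proposition}

\begin{proof}
For $E>1$ we have $N_u(E)=|\{1/u\le E\}|$. Let $E\le1$ and $r=E^{-1/\beta}$. The balls $B_1,\dots,B_n$ counted by $N_u(E)$ cover $\{1/u\le E\}$, and each has at most $c_2r^\alpha$ vertices. This proves the first inequality.

For the second, choose $x_i\in B_i$ with $u(x_i)\ge r^\beta$, and let $S$ and $R_i\ge r$ be given by Lemma~\ref{lem:growth}. Selecting greedily in order of decreasing radius, we find pairwise disjoint balls $B(x_j,R_j)$, $j\in I$, such that every $B(x_i,R_i)$ meets one of them with $R_j\ge R_i$. In that case $B_i\subset B(x_i,2r)\subset B(x_j,4R_j)$. By bounded overlap,
\[
n\,c_1r^\alpha\le\sum_{i=1}^n|B_i|\le b\sum_{j\in I}c_2(4R_j)^\alpha\le\frac{4^\alpha bc_2}\delta\sum_{j\in I}|S\cap B(x_j,R_j)|\le\frac{4^\alpha bc_2}\delta\,|S|.
\]
Since $S\subset\{1/u\le2E\}$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}

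For the upper bound let $K\ge2$. If $KE>1$, then Lemma~\ref{lem:ucp} and the min-max principle give
\[
N(E)\le|\{1/u\le E\}|\le N_u(KE).
\]
If $KE\le1$, then Proposition~\ref{prop:compare} and \eqref{eqn:upper} give
\[
N_u(KE)\ge cK^{\alpha/\beta}\omega(E)\,|\{1/u\le2E\}|\ge N(E),
\]
provided $K$ is a sufficiently large constant.

For the lower bound let $0<\eps\le1/(2C_0)$. By Proposition~\ref{prop:compare} and \eqref{eqn:vol},
\[
N_u(\eps E)\le C\,\omega(\eps E)\,|\{1/u\le E/C_0\}|\le CC_0\,\frac{\omega(\eps E)}{\omega(E)}\,N(E).
\]
The ratio $\omega(\eps E)/\omega(E)$ is always at most $1$, and it equals $\eps^{\alpha/\beta}$ when $E\le1$. A sufficiently small $\eps$ therefore gives both \eqref{eqn:ball-low} and \eqref{eqn:ball-all}.\qed

\section{Lifshitz tails}\label{sec:lif}

\subsection{Lower bound: proof of Theorem~\ref{thm:lif}(i)}

This is the usual Dirichlet bracketing argument. Let $B=B(x,r)$ with $r\ge1$. By \eqref{eqn:exit} and the lower bound in \eqref{eqn:vol} applied to $-\Delta^B$, we have $\lambda_1(B)\le(C_0/c_4)r^{-\beta}$. Take $r=CE^{-1/\beta}$ with $C\ge1$ so large that $\lambda_1(B)\le E/2$, and let $\eps=1/(2M+2)$.

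Call $B$ \emph{good} if $V_y\le\eps E$ at all its vertices and $1-\mu_{yz}\le\eps E$ on all its edges. This event has probability at least $F(\eps E)^{M|B|}$. On it, $\|H^B+\Delta^B\|\le E/2$, so $H^B$ has an eigenvalue at most $E$.

Let $A_r=\{x:B(x,r)\subset A\}$, and choose a maximal subset of $A_r$ with mutual distances greater than $2r+1$. It has at least $|A_r|/(c_2(2r+1)^\alpha)$ points. The balls of radius $r$ around these points are disjoint, and no edge joins two of them. By the min-max principle, $N(E)$ is at least the number of good ones. Taking expectations proves the claim.\qed

\subsection{Upper bound: proof of Theorem~\ref{thm:lif}(ii)}

We may assume $F(E_*)>0$, replacing $F(E_*)$ by $\frac12$ in the next choice otherwise. The ratio $\log(\rho(2-\rho))/\log\rho$ is positive and continuous on $(0,1)$ and tends to $1$ as $\rho\to0$. So we can fix $\sigma\in(0,1)$ with
\begin{equation}\label{eqn:sigma}
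\rho(2-\rho)\le\rho^{2\sigma}\qquad\text{for }0\le\rho\le F(E_*).
\end{equation}

\begin{lemma}\label{lem:ld}
If $x\in A$ and $1/t\le E_*$, then
\[
\P\big(1-v_t(x)\le\sigma/4\big)\le F(1/t)^{\sigma/\bar p(t/2)}.
\]
\end{lemma}

\begin{proof}
Choose a spanning tree of $\Gamma$ and an infinite ray in it, and orient all edges of the tree towards the end of that ray. Each vertex $y$ has exactly one outgoing edge $e(y)$, and these edges are distinct. Let $\xi_y$ be the indicator of the event $\max(V_y,1-\mu_{e(y)})>1/t$. The $\xi_y$ are i.i.d., and $\rho:=\P(\xi_y=0)=F(1/t)$.

For $y\in A$ we have $H\one(y)\ge\xi_y/t$. Using \eqref{eqn:dom} and $v_s\ge v_t$ for $s\le t$,
\begin{align*}
1-v_t(x)=\int_0^te^{-sH}H\one(x)\,ds&\ge\frac1t\int_0^t\sum_yk_s(x,y)\xi_y\,ds\\
&\ge\frac1t\int_0^t\sum_yp_s(x,y)\xi_y\,ds-\big(1-v_t(x)\big).
\end{align*}
Hence $\sum_y\pi(y)\xi_y\le4(1-v_t(x))$, where $\pi(y)=\frac2t\int_{t/2}^tp_s(x,y)\,ds$. The weights $\pi(y)$ are deterministic, sum to $1$, and are at most $q:=\bar p(t/2)$.

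If $\rho=0$, then $\sum\pi\xi=1>\sigma$ almost surely. Otherwise, Markov's inequality, independence, and Jensen's inequality with the exponents $\pi(y)/q\le1$ give
\[
\P\Big(\sum_y\pi(y)\xi_y\le\sigma\Big)\le\rho^{-\sigma/q}\prod_y\big(\E\rho^{\xi_y}\big)^{\pi(y)/q}=\rho^{-\sigma/q}\big(\rho(2-\rho)\big)^{1/q}.
\]
By \eqref{eqn:sigma}, this is at most $\rho^{\sigma/q}$.
\end{proof}

Now let $E\le\sigma E_*/16$, $T=1/(2E)$ and $t=\sigma T/8$. By Lemma~\ref{lem:survival}, at least half of the vertices of $\{u\ge T\}$ satisfy $1-v_t\le\sigma/4$. Lemma~\ref{lem:ld} then gives
\[
\E\,\big|\{1/u\le2E\}\big|\le2|A|\,F(16E/\sigma)^{\sigma/\bar p(t/2)}.
\]
By \eqref{eqn:U}, $\bar p(t/2)\le C\omega(E)$. Inserting this in \eqref{eqn:upper} completes the proof.\qed

\section{Details for the applications}\label{sec:app}

\subsection{Heat kernel upper bounds}

We recall the standard argument behind Section~\ref{subsec:hk}.

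\begin{proposition}\label{prop:UE}
Assumption~\ref{ass:vol} and \eqref{eqn:UE} imply Assumption~\ref{ass:FK}.
\end{proposition}

\begin{proof}
Let $\tau_D$ be the exit time of $Y$ from a finite set $D$. In $D$, the function $x\mapsto\E_x\tau_D$ solves $-\Delta f=\deg$, or $-\Delta f=2\deg$ for the lazy walk. Hence $w_D(x)\le\E_x\tau_D\le2Mw_D(x)$.

By \eqref{eqn:UE}, $\P_x(Y_k\in D)\le\frac12$ for all $x$ when $k=\lceil C|D|^{\beta/\alpha}\rceil$. So $w_D\le2k$, and Lemma~\ref{lem:ucp} gives $\lambda_1(D)\ge1/(2k)$. This is \eqref{eqn:FK}.

Summing \eqref{eqn:UE} over dyadic annuli shows that $\P_x(d(x,Y_k)\ge r/2)\le\frac14$ for all $x$, all $r\ge1$ and all $k\le cr^\beta$. Suppose the walk leaves $B(x,r)$ by time $k$. Then $Y_k$ is at distance at least $r/2$ either from $x$ or from the exit point. By the strong Markov property, $\P_x(\tau_{B(x,r)}\le k)\le\frac12$ for $k\le cr^\beta$, and \eqref{eqn:exit} follows.
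\end{proof}

\subsection{Euclidean domains and proof of Theorem~\ref{thm:Rd}}

We use the following result of Vogt \cite[Theorem 2.1]{Vogt}. If $H$ is as in Theorem~\ref{thm:Rd} and $\lambda=\inf\sigma(H)$, then
\begin{equation}\label{eqn:vogt}
\|e^{-tH}\|_{\infty\to\infty}\le2^{1/4}\Big(\frac{1+(1-\sigma)^{-1/2}}2\Big)^{d/2}e^{-\sigma\lambda t}\qquad(t\ge0,\ 0\le\sigma<1).
\end{equation}
Let $b_d$ be the volume of the unit ball and $L_d=(2\pi)^{-d}b_d$, so that $N_W(E)=L_d\int_\Omega(E-1/u)_+^{d/2}$.

Assume first that $\Omega$ is bounded. Then $H$ has discrete spectrum, $u$ is bounded, and \eqref{eqn:dom} holds with the Gaussian kernel, for which $\bar p(t)=(4\pi t)^{-d/2}$. The proofs of Lemmas~\ref{lem:ucp}, \ref{lem:count} and~\ref{lem:survival}, and of \eqref{eqn:upper-gen}, apply with integrals in place of sums.

\medskip\noindent\textbf{Upper bound.}
Put $s=d/2$, so that $L_d=(4\pi)^{-s}/s!$, and take $t=s/E$ in \eqref{eqn:upper-gen}. By Stirling's formula, $2\,s!\,(e/s)^s\le2\sqrt{2\pi s}\,e^{1/(12s)}\le18^s$ for $s\ge\frac12$. Therefore
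\[
N(E)\le L_d(18E)^{d/2}\,\big|\{1/u\le2E\}\big|\le N_W(20E).
\]

\medskip\noindent\textbf{Lower bound.}
Let $D=\{1/u\le E\}$, $\eps=1/(d+1)$ and $t=(1-\eps)/E$. Lemma~\ref{lem:survival} gives $\int_Dv_t\ge\eps|D|$. Hence $Z=\{x\in D:v_t(x)\ge\eps/2\}$ has measure at least $\eps|D|/2$.

Let $X$ be the Brownian motion generated by $\Delta$, and let $R^2=24dt$. Doob's inequality for the submartingale $\exp(|X_s-X_0|^2/(8t))$, $0\le s\le t$, gives
\[
\P\Big(\sup_{s\le t}|X_s-X_0|\ge R\Big)\le2^{d/2}e^{-3d}\le\eps/4.
\]
Choose a maximal family $x_1,\dots,x_n$ of density points of $Z$ with mutual distances at least $4R$. Then $n\,b_d(4R)^d\ge|Z|$. Let $H_j$ be the Dirichlet restriction of $H$ to $\Omega\cap\{|x-x_j|<2R\}$, and let $\lambda_j$ be its lowest eigenvalue. These domains are disjoint. By the Feynman--Kac formula, $e^{-tH_j}\one\ge v_t-\eps/4\ge\eps/4$ almost everywhere on $Z\cap\{|x-x_j|<R\}$, which has positive measure.

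For $0<\sigma\le\frac12$ we have $(1-\sigma)^{-1/2}\le1+\sigma/2+\sigma^2$. So \eqref{eqn:vogt} for $H_j$ yields
\[
\lambda_jt\le\frac d8+\frac{d\sigma}4+\frac{\log(5(d+1))}\sigma.
\]
With $\sigma=\frac12\sqrt{\log(2d)/d}$ we get $\lambda_j\le\Lambda E$, where $\Lambda=d/8+O(\sqrt{d\log(2d)})$ depends only on $d$. By the min-max principle,
\[
N(\Lambda E)\ge n\ge\frac{|D|}{2(d+1)\,b_d\,(384\,d/E)^{d/2}}.
\]
For $0<\kappa\le1$ we have $N_W(\kappa E)\le L_d(\kappa E)^{d/2}|D|$. Using $b_d\le(2\pi e/d)^{d/2}$, we conclude that
\[
N_W(\kappa E)\le2(d+1)\Big(\frac{384\,e^2\kappa}d\Big)^{d/2}N(\Lambda E).
\]
The coefficient is at most $1$ for $\kappa=1$ and all large $d$. In the finitely many other dimensions it is at most $1$ for a small absolute constant $\kappa$. Taking $\Lambda_d=\Lambda/\kappa$ proves the lower bound.

\medskip\noindent\textbf{Unbounded domains.}
Let $u_k$ and $N_k$ correspond to $\Omega\cap\{|x|<k\}$. Then $u_k\uparrow u$, so the Weyl counts increase to $N_W$. We have $N_k\le N$, which gives the lower bound. Since $C_c^\infty(\Omega)$ is a form core, $N(E)\le\sup_kN_k(E')$ for every $E'>E$. The choice $E'=21E/20$ gives the upper bound.

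\medskip\noindent\textbf{Optimality.}
Let $\Omega$ be the unit ball and $V=0$, with lowest eigenvalue $\lambda$. If $N_W(E/\Lambda)\le N(E)$ for all $E$, then $N_W(E/\Lambda)=0$ for $E<\lambda$. This forces $\Lambda\ge\lambda\max u$, and $\lambda\max u\ge d/8$ by \cite[Lemma 1.4]{Vogt}.\qed

\end{document}
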